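\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\qed}{\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\Rp}{\mathrm{Re}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\begin{document}

\title{$L^p$ estimates for the Caffarelli-Silvestre extension operators with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove generation of analytic semigroups, maximal regularity and second order estimates in $L^p(\R^{N+1}_+;y^m dxdy)$ for
$$\LL=\Delta_x+D_{yy}+\frac{c(x,y)}{y}D_y-\frac{b(x,y)}{y^2},$$
where $b,c$ are merely bounded and measurable, and we find the exact ranges of $m$ and $p$. They are those of the constant coefficient case if $b,c$ do not depend on $y$. In general one endpoint moves, by $\min\{N,2\}/p$ for the Dirichlet problem and by $\min\{N,2\}/p'$ for the second order estimates in the Neumann problem.

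\bigskip\noindent
Mathematics subject classification (2020): 47D07, 35J75, 35K67, 35R05.

\noindent Keywords: singular elliptic operators, measurable coefficients, barriers, maximal regularity.
\end{abstract}

\section{Introduction}
This paper is concerned with the equations $\lambda u-\LL u=f$ and $D_tv-\LL v=g$ for the singular operator
$$\LL=\Delta_x+L_y,\qquad L_y=D_{yy}+\frac{c(x,y)}{y}D_y-\frac{b(x,y)}{y^2},$$
in $\R^{N+1}_+=\R^N\times(0,\infty)$, $N\ge1$. The real functions $b,c$ are only assumed to be bounded and measurable. We work in $L^p_m=L^p(\R^{N+1}_+;y^mdxdy)$, with $1<p<\infty$ and $m\in\R$, and put
$$\sigma=\frac{m+1}{p},\qquad \kappa=\min\{N,2\},\qquad q(s)=b+(c-1)s-s^2 .$$

For $b=0$ and constant $c$, $\LL$ is the extension operator of Caffarelli and Silvestre \cite{CS}. The $L^p$ theory for constant $b,c$ is due to Metafune, Negro and Spina \cite{MNS}. If $q$ has real roots $s_1\le s_2$, they prove that $\LL$ generates an analytic semigroup with maximal regularity for $s_1<\sigma<s_2+2$, and that
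\begin{equation}\label{dir}
\|D^2u\|_{L^p_m}+\|y^{-1}\nabla u\|_{L^p_m}+\|y^{-2}u\|_{L^p_m}\le C\|\LL u\|_{L^p_m}
\end{equation}
on its domain when, in addition, $\sigma>s_1+2$. For $b=0$ and Neumann conditions their range is $0<\sigma<c+1$ and the estimate is
\begin{equation}\label{neu}
\|D^2u\|_{L^p_m}+\|y^{-1}D_yu\|_{L^p_m}\le C\|\LL u\|_{L^p_m}.
\end{equation}

The lower order terms scale like the Laplacian, so perturbation arguments allow only small oscillations of $b,c$. Later work has generalized the principal part. Mixed derivatives, oblique drifts and powers of $y$ are treated, for constant coefficients, in \cite{MNS2,Ne}. Dong and Phan \cite{DP} allow partially VMO leading coefficients, with a constant exponent in place of $c$. The closest result we know is that of Dong and Ryu \cite{DR}, which extends work of Dong and Kim \cite{DK}. For our operator it gives \eqref{dir} when $b,c$ are close in the mean to fixed constants, or for measurable $b,c$ after a sufficiently large constant has been added to $b$. Drifts of size $1/y$ are also studied for the Dirichlet problem with $L^p$ boundary data, under Carleson conditions, see \cite{AH}.

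Here no regularity and no smallness is required. For numbers $s_1\le s_2$ let
$$\mathcal C(s_1,s_2)=\{(b,c)\in L^\infty\times L^\infty:\ q(s_1)\ge0,\ q(s_2)\ge0\ \text{a.e.}\}.$$
This says that $y^{-s_1}$ and $y^{-s_2}$ are supersolutions. We consider three situations.
\begin{itemize}
\item[(A)] $(b,c)\in\mathcal C(s_1,s_2)$ do not depend on $y$, and $s_1<\sigma<s_2+2$.
\item[(B)] $(b,c)\in\mathcal C(s_1,s_2)$, $s_1<s_2$, and $s_1<\sigma\le s_2+2-\kappa/p$.
\item[(C)] $b=0$, $c\ge c_0$ for a constant $c_0>-1$, and $0<\sigma<c_0+1$.
\end{itemize}
In cases (A) and (B) the Dirichlet realization of $\LL$ generates a bounded analytic semigroup with maximal regularity, and \eqref{dir} holds if $\sigma>s_1+2$ (Theorem \ref{mainD}). In case (C) the Neumann realization generates such a semigroup, and \eqref{neu} holds if $c$ does not depend on $y$ or if $\sigma\ge\kappa/p'$ (Theorem \ref{mainN}).

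One might expect the constant coefficient ranges to be valid for all measurable coefficients. This is false: the thresholds $s_2+2-\kappa/p$ and $\kappa/p'$ are exact (Theorem \ref{sharp}). For example, if $N\ge2$, the unweighted Neumann estimate
$$\|D^2u\|_p\le C\|\Delta u+c\,y^{-1}D_yu\|_p$$
holds for every bounded measurable $c\ge0$ if and only if $p\le3/2$. For $N=1$ the condition is $p\le2$. Unlike \cite{DP,DR} we keep the Laplacian as principal part, and unlike \cite{MNS} we do not obtain the angle of analyticity $\pi/2$.

Let us describe the method. Since $\Delta_x$ and $L_y$ do not commute, neither the Fourier transform nor explicit kernels are available, and we use the maximum principle instead. If $\Phi(\tau,y)$ is a supersolution of $D_\tau-L_y$ for every value of the coefficients, then integrals of $\Phi(\tau,y)e^{\tau\Delta_x}F$ in $\tau$ are supersolutions for $\LL$. This imitates the extension formula of Stinga and Torrea \cite{ST}. Such barriers lose almost $\kappa$ powers of the scale in $L^1$, whereas nothing is lost in $L^\infty$; this is the origin of $\kappa/p$. In case (A) the loss is avoided by a weighted energy estimate of the type used by Krylov \cite{Kr}. The outcome is Proposition \ref{key}, from which both the $\mathcal R$-boundedness of the resolvent (Section 4) and \eqref{dir} (Section 5) follow by absorption. The Neumann estimate comes by duality from the Dirichlet estimate for the drift $-c$, a variant of the conjugate equation in \cite{CS}. Section 6 contains the counterexamples, and two barriers are constructed in the Appendix.

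\bigskip\noindent\textbf{Notation.} $\|\cdot\|$ is the norm of $L^p_m$, or the operator norm on it, and $\|\cdot\|_r$ is an unweighted norm. $C_c^\infty$ alone stands for $C_c^\infty(\R^{N+1}_+)$, and $\theta=yD_y$. For $i,j\in\Z$,
$$\chi_i=\one_{\{2^i\le y<2^{i+1}\}},\qquad \chi_i^*=\chi_{i-1}+\chi_i+\chi_{i+1},\qquad P_j=\sum_{i\le j}\chi_i,\qquad\mu_j=4^{-j}.$$
The constants $C,\eps$ in the positive results depend only on $N,p,m,s_1,s_2,c_0$ and on an upper bound for $\|b\|_\infty+\|c\|_\infty$.

\section{The minimal resolvent}
We have $y^2L_y=\theta^2+(c-1)\theta-b$. Hence, for a positive function $\psi$,
\begin{equation}\label{ric}
y^2L_y\psi=\big(\theta\rho-q(-\rho)\big)\psi,\qquad\rho=\theta\psi/\psi .
\end{equation}

\begin{lem}\label{sim}
Let $(b,c)\in\mathcal C(s_1,s_2)$ and $s\in[s_1,s_2]$.
\begin{itemize}
\item[(i)] $q(s)\ge(s-s_1)(s_2-s)\ge0$.
\item[(ii)] Multiplication by $y^s$ is an isometry from $L^p_m$ onto $L^p_{m-sp}$, so that $\sigma$ becomes $\sigma-s$. The operator $y^s\LL y^{-s}$ has coefficients $(q(s),c-2s)\in\mathcal C(s_1-s,s_2-s)$.
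\item[(iii)] The class $\mathcal C(s_1,s_2)$ and conditions (A), (B), (C) are invariant under the dilations $(x,y)\mapsto(rx,ry)$.
\end{itemize}
\end{lem}
{\sc Proof.} The function $q(s)-(s-s_1)(s_2-s)$ is affine in $s$ and non-negative at $s_1$ and $s_2$. This gives (i). The rest is a direct computation.\qed

Let $(\Omega_n)$ be an increasing exhaustion of $\R^{N+1}_+$ by smooth, relatively compact domains. If $b\ge0$, the operator $\LL$ with domain $W^{2,p}(\Omega_n)\cap W_0^{1,p}(\Omega_n)$ generates a positive analytic semigroup, independent of $p$ and contractive in $L^\infty$, see \cite[Chapter 9]{GT} and \cite[Chapter 4]{Ou}. Its resolvent $R^n_\lambda$ therefore exists for $\Rp\lambda>0$ and
\begin{equation}\label{dom}
|R^n_\lambda f|\le R^n_{\Rp\lambda}|f|.
\end{equation}
By Lemma \ref{sim} the last two facts hold for every $(b,c)\in\mathcal C(s_1,s_2)$. We extend $R_\lambda^nf$ by zero. For $\mu>0$ and $f\ge0$, the function $R^n_\mu f$ increases with $n$ and decreases with $\mu$. We define
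$$R_\mu f=\sup_nR^n_\mu f\in[0,\infty].$$
This does not depend on the exhaustion. The maximum principle \cite[Theorem 9.1]{GT} gives, for bounded $f\ge0$,
\begin{equation}\label{comp}
0\le w\in W^{2,N+1}_{loc},\quad(\mu-\LL)w\ge f\quad\Longrightarrow\quad R_\mu f\le w .
\end{equation}
Finally, the interior estimate \cite[Theorem 9.11]{GT}, rescaled and summed over cubes, yields for $u\in W^{2,p}_{loc}$
\begin{equation}\label{loc}
\|\chi_iD^2u\|+\|\chi_iy^{-1}\nabla u\|\le C\big(\|\chi_i^*\LL u\|+\|\chi_i^*y^{-2}u\|\big).
\end{equation}

We shall twice test the equation for $u=R^n_\mu f$, with $f\ge0$ bounded, against $u^{p-1}$ times a smooth weight. For $p<2$ this is justified by using $(u+\delta)^{p-1}-\delta^{p-1}$ and letting $\delta\to0$.

\section{Estimates between dyadic strips}
Fix $\phi\in C_c^\infty(\R^N)$ with $\one_{\{|x|\le1\}}\le\phi\le\one_{\{|x|\le2\}}$. For a function $F\ge0$ on $\R^N$ put
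$$T_\mu F=R_\mu\big(\one_{[1/2,3]}(y)F(x)\big).$$
We first reduce data supported in a strip to data of this form.

\begin{lem}\label{param}
Let $b\ge0$ and let $f\ge0$ be bounded, with compact support in $\{1\le y\le2\}$. Put $F_0(x)=\int f(x,y)\,dy$. There is $v\ge0$, supported in $\{1/2\le y\le3\}$, such that $\|v\|_p\le C\|f\|_p$ and
$$R_\mu f\le v+CT_\mu(\phi*F_0),\qquad\mu>0 .$$
\end{lem}
{\sc Proof.} Let $\Lambda=2\|c\|_\infty$, and let $\eta\ge0$ be smooth, equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. For $Z\in\R^{N+1}$ set
$$\Gamma(Z)=\frac1{|S^N|}\int_{|Z|}^\infty\eta(r)e^{\Lambda r}r^{-N}dr .$$
Then $\Gamma\in W^{1,1}(\R^{N+1})$ and
$$-\Delta\Gamma=\delta_0+\Lambda|\nabla\Gamma|+\frac{\eta'(|Z|)e^{\Lambda|Z|}}{|S^N||Z|^{N}}\ge\delta_0+\Lambda|\nabla\Gamma|-C\one_{\{|Z|\le1/2\}}.$$
The function $v=\Gamma*f$ has the stated support and norm, and lies in $W^{2,r}$ for every $r<\infty$. Since $b\ge0$ and $|c|/y\le\Lambda$ on its support,
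$$(\mu-\LL)v\ge-\Delta v-\Lambda|\nabla v|\ge f-C\one_{[1/2,3]}(y)(\phi*F_0)(x).$$
The maximum principle in each $\Omega_n$ concludes the proof.\qed

\begin{lem}\label{super}
Let $\Phi(\tau,y)>0$ be $C^2$ on $[1,\infty)\times(0,\infty)$, with $\Phi,D_\tau\Phi,D_y\Phi,D_{yy}\Phi$ bounded when $y$ stays in a compact set. Assume that $D_\tau\Phi\ge L_y\Phi$ for all $\tau$ and a.e.\ $(x,y)$. Then, for $0\le F\in C_c^\infty(\R^N)$ and $1\le r<\infty$,
$$\|T_\mu F(\cdot,y)\|_r\le\frac{\|F\|_r}{\min_{[1/2,3]}\Phi(1,\cdot)}\int_0^\infty e^{-\mu\tau}\Phi(\tau+1,y)\,d\tau .$$
\end{lem}
{\sc Proof.} Let $w=\int_0^\infty\Phi(\tau+1,y)e^{-\mu\tau}e^{\tau\Delta_x}F\,d\tau$. An integration by parts in $\tau$ gives
$$(\mu-\LL)w=\Phi(1,y)F+\int_0^\infty(D_\tau\Phi-L_y\Phi)\,e^{-\mu\tau}e^{\tau\Delta_x}F\,d\tau\ge\Phi(1,y)F .$$
Now use \eqref{comp} and the contractivity of $e^{\tau\Delta_x}$ in $L^r(\R^N)$.\qed

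The small gain $\eps$ in the next lemma is what includes the endpoint in (B).

\begin{lem}\label{loss}
Let $(b,c)\in\mathcal C(-a,0)$ with $a>0$. There is $\eps>0$ such that, for bounded and compactly supported $F_0\ge0$,
$$\|T_\mu(\phi*F_0)(\cdot,y)\|_p\le C\mu^{-\frac{\kappa-\eps}{2p}}\|F_0\|_p,\qquad0<\mu\le1,\quad y>0 .$$
\end{lem}
{\sc Proof.} For $\psi=y^a/(1+y^a)$ we have $\rho=a/(1+y^a)\in(0,a)$ and $\theta\rho=-\rho(a-\rho)$. By \eqref{ric} and Lemma \ref{sim}(i), $-y^2\LL\psi\ge2\rho(a-\rho)\psi$. Thus \eqref{comp} gives $T_\mu1\le C\psi\le C$.

Next we show that, for bounded and compactly supported $G\ge0$,
\begin{equation}\label{L1}
\|T_\mu(\phi*G)(\cdot,y)\|_1\le C\mu^{-\frac{\kappa-\eps}2}\|G\|_1 .
\end{equation}
If $N\ge2$, apply Lemma \ref{super} with the function $\Phi\le C\tau^{-\eps/2}$ of Lemma \ref{bar1}. If $N=1$, take $\Psi$ from Lemma \ref{bar2}. By \eqref{comp}, $T_\mu(\phi*G)\le\Psi*G$, the convolution being in $x$, and \eqref{L1} follows again.

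H\"older's inequality, applied to the positive map $T_\mu$ and to the convolution, gives
$$\big(T_\mu(\phi*F_0)\big)^p\le C(T_\mu1)^{p-1}T_\mu(\phi*F_0^p).$$
It remains to use \eqref{L1} with $G=F_0^p$.\qed

\begin{prop}\label{key}
Assume (A), (B) or (C). There are $C,\eps>0$ such that
\begin{equation}\label{K}
\|\chi_i\,\mu_jR_{\mu_j}\chi_k\|\le C\,2^{-\eps(j-i)-\eps|j-k|},\qquad i,j,k\in\Z,\quad i\le j .
\end{equation}
\end{prop}
{\sc Proof.} By dilation we may take $k=0$. In case (A) choose $s\in[s_1,s_2]$ with $s<\sigma<s+2$. In case (B) choose $s\in(s_1,s_2]$ with $s<\sigma\le s+2-\kappa/p$. After the similarity of Lemma \ref{sim}(ii), we may assume in all three cases that $b\ge0$ and $\sigma>0$. Moreover $\sigma<2$ in case (A), while in case (B) we have $\sigma\le2-\kappa/p$ and $(b,c)\in\mathcal C(-a,0)$ for some $a>0$.

By monotone convergence it suffices to consider $f$ as in Lemma \ref{param}. Write $\mu=\mu_j$ and $F=\phi*F_0$, and note that $\|F_0\|_p\le C\|f\|$. The term $\chi_i\mu v$ vanishes unless $|i|\le1$. In that case $j\ge-1$ and $\mu\le C2^{-(j-i)-|j|}$, so this term is always admissible.

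{\it The case $j\le0$.} Lemma \ref{super} with $\Phi=1$ gives $\|\chi_i\mu T_\mu F\|\le C2^{\sigma i}\|f\|$. This is enough, because $i=-(j-i)-|j|$.

{\it The case $j>0$ under (B) or (C).} It suffices to find $\nu,\gamma$ such that
\begin{equation}\label{ng}
\mu\|T_\mu F(\cdot,y)\|_p\le Cy^{-\nu}\mu^{\gamma/2}\|f\|,\qquad\nu<\sigma<\nu+\gamma ,
\end{equation}
since then $\|\chi_i\mu T_\mu F\|\le C2^{-(\sigma-\nu)(j-i)-(\nu+\gamma-\sigma)j}\|f\|$. Under (B), Lemma \ref{loss} gives \eqref{ng} with $\nu=0$ and $\gamma=2-(\kappa-\eps)/p$. Under (C), take $\Phi=\tau^{-(c_0+1)/2}e^{-y^2/4\tau}$, for which
$$D_\tau\Phi-L_y\Phi=-(c-c_0)y^{-1}D_y\Phi\ge0 .$$
Let $\nu=\max\{0,\sigma-\frac12\}$ and $\gamma=\min\{1,c_0+1-\nu\}$. Then $\Phi\le Cy^{-\nu}\tau^{-\gamma/2}$ for $\tau\ge1$, and Lemma \ref{super} gives \eqref{ng}.

{\it The case $j>0$ under (A).} Let $u=R^n_\mu f$ and test the equation against $yu^{p-1}$. The first order terms contribute $p^{-1}\int(1-c)D_y(u^p)$, which is zero because $c$ does not depend on $y$. Since $b\ge0$, the function $V=u^{p/2}$ satisfies
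$$E:=\int(\mu V^2+|D_yV|^2)\,y\,dxdy\le C\int fu^{p-1}dxdy .$$
There is $y_0\in[2^j,2^{j+1}]$ with $\|V(\cdot,y_0)\|_2^2\le E$. The Cauchy--Schwarz inequality gives $\|V(\cdot,y)-V(\cdot,y_0)\|_2^2\le E|\log(y/y_0)|$. Hence
$$\|u(\cdot,y)\|_p^p\le C(1+j-i)E,\qquad2^i\le y\le2^{i+1},\quad i\le j .$$
Using this with $i=0$ in the bound for $E$, we get $E^{1/p}\le C(1+j)\|f\|$. Therefore
$$\|\chi_i\mu u\|\le C(1+j-i)(1+j)\,2^{-\sigma(j-i)-(2-\sigma)j}\|f\|,$$
and we let $n\to\infty$.\qed

\section{$\mathcal R$-boundedness of the resolvent}
In this section we assume (A), (B) or (C). For a finite family $(g_l)$ write $[g_l]=\|(\sum_l|g_l|^2)^{1/2}\|$. A set $\mathcal S$ of operators on $L^p_m$ is $\mathcal R$-bounded, with bound $K$, if $[S_lg_l]\le K[g_l]$ for all finite families $S_l\in\mathcal S$, $g_l\in L^p_m$.

\begin{lem}\label{near}
For every integer $h\ge0$ the set $\{P_{j-h}\,\mu_jR_{\mu_j}:j\in\Z\}$ is $\mathcal R$-bounded, with bound $C2^{-\eps h}$.
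\end{lem}
{\sc Proof.} Fix integers $r\ge h$ and $t$. By \eqref{K}, the positive operators $S_j=\chi_{j-r}\mu_jR_{\mu_j}\chi_{j+t}$ have norm at most $K=C2^{-\eps r-\eps|t|}$. Given a finite family $(j_l,g_l)$, put $G_j=(\sum_{j_l=j}|g_l|^2)^{1/2}$. By positivity, $(\sum_{j_l=j}|S_jg_l|^2)^{1/2}\le S_jG_j$. The strips corresponding to different $j$ are disjoint, so
$$[S_{j_l}g_l]^p\le\sum_j\|S_jG_j\|^p\le K^p\sum_j\|\chi_{j+t}G_j\|^p\le K^p[g_l]^p .$$
Now sum the bounds $K$ over $r$ and $t$.\qed

\begin{lem}\label{real}
For $\Rp\lambda>0$ the operators $R^n_\lambda$ converge strongly in $L^p_m$ to the resolvent $R_\lambda$ of an operator $\LL^d_{m,p}$. This operator acts as $\LL$, and $C_c^\infty\subset D(\LL^d_{m,p})\subset W^{2,p}_{loc}$. Moreover $|R_\lambda f|\le R_{\Rp\lambda}|f|$.
\end{lem}
{\sc Proof.} Let $u=R^n_1f$ with $f\ge0$ bounded and compactly supported, and let $h\ge0$. By Lemma \ref{near},
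$$\|P_hu\|\le\|P_hR_{\mu_h}f\|\le C4^h\|f\|.$$
Take a cut-off $\eta(y)$ equal to $0$ for $y\le2^h$ and to $1$ for $y\ge2^{h+1}$, with $|\eta'|\le C/y$. Test the equation against $\eta^2y^mu^{p-1}$. The first order terms are bounded by $C2^{-h}\int\eta u^{p-1}|D_yu|y^m$, and the potential term by $C4^{-h}\|u\|^p$. Young's inequality then gives
$$\|(1-P_h)u\|^p\le\|f\|\|u\|^{p-1}+C4^{-h}\|u\|^p .$$
For $h$ large the two bounds imply $\|u\|\le C\|f\|$. By dilation, $\|\mu R_\mu\|\le C$ for all $\mu>0$.

It follows that $R^n_\mu\to R_\mu$ strongly. By \eqref{dom} and Vitali's theorem the convergence extends to $\Rp\lambda>0$. The limit satisfies \eqref{dom} and the resolvent identity. Interior estimates show that $R_\lambda f\in W^{2,p}_{loc}$ and $(\lambda-\LL)R_\lambda f=f$, so $R_\lambda$ is injective. Finally, $R^n_\lambda(\lambda-\LL)\varphi=\varphi$ for $\varphi\in C_c^\infty$ and large $n$.\qed

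We call $\LL^d_{m,p}$ the Dirichlet realization of $\LL$.

\begin{prop}\label{Rb}
The set $\{\lambda R_\lambda:\Rp\lambda>0\}$ is $\mathcal R$-bounded in $L^p_m$, with bound $C$.
\end{prop}
{\sc Proof.} Take a finite family $u_l=R_{\lambda_l}f_l$, and define $n_l\in\Z$ by $1\le4^{n_l}|\lambda_l|<4$. Let $h$ be a large integer.

{\it Near the boundary.} With $\mu=\mu_{n_l+2h}$ we have $u_l=R_{\lambda_l+\mu}(f_l+\mu u_l)$. Hence
$$|\lambda_lu_l|\le\mu R_\mu\big(4^{2h+1}|f_l|+|\lambda_lu_l|\big),$$
and Lemma \ref{near} yields
\begin{equation}\label{n1}
[P_{n_l+h}\lambda_lu_l]\le C4^{2h}[f_l]+C2^{-\eps h}[\lambda_lu_l].
\end{equation}

{\it Away from the boundary.} Fix $i$ and consider only the indices $l$ with $i>n_l+h$. For these, $2^{-i}\le2^{-h}|\lambda_l|^{1/2}$. Let $[\cdot]_i$ be the unweighted square function norm over these indices. Take a smooth $\zeta(y)$ with $\chi_i\le\zeta\le\chi_i^*$, $|\zeta'|\le C2^{-i}$ and $|\zeta''|\le C4^{-i}$. By \eqref{loc}, $v_l=\zeta u_l$ belongs to $W^{2,p}(\R^{N+1})$, and
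$$(\lambda_l-\Delta)v_l=\zeta f_l+\frac cyD_yv_l+\Big(\zeta''-\frac cy\zeta'-\frac b{y^2}\zeta\Big)u_l-2D_y(\zeta'u_l).$$
The operators $|\lambda|^{1-|\alpha|/2}D^\alpha(\lambda-\Delta)^{-1}$, with $|\alpha|\le2$ and $\Rp\lambda>0$, form an $\mathcal R$-bounded set in $L^p(\R^{N+1})$, see \cite[Sections 5, 6]{KW}. Therefore
$$[\lambda_lv_l]_i+[|\lambda_l|^{1/2}D_yv_l]_i\le C[\chi_i^*f_l]_i+C2^{-h}\Big([|\lambda_l|^{1/2}D_yv_l]_i+[\chi_i^*\lambda_lu_l]_i\Big).$$
For large $h$ the gradient term is absorbed. We multiply by $2^{im/p}$ and take the $\ell^p$ norm in $i$, obtaining
\begin{equation}\label{n2}
[(1-P_{n_l+h})\lambda_lu_l]\le C[f_l]+C2^{-h}[\lambda_lu_l].
\end{equation}
Since $[\lambda_lu_l]$ is finite, the claim follows by adding \eqref{n1} and \eqref{n2} and fixing $h$ large.\qed

\section{Domain and maximal regularity for $\LL$}
We use the theorem of Weis in the following form, see \cite[Theorem 1.11]{KW}. Let $A$ be densely defined in $L^p_m$, and let $\{\lambda(\lambda-A)^{-1}:\Rp\lambda>0\}$ be $\mathcal R$-bounded. Then $A$ generates a bounded analytic semigroup with maximal regularity. That is, for $1<r<\infty$ the solution of $D_tv-Av=g$, $v(0)=0$, satisfies
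$$\|D_tv\|_{L^r(0,\infty;L^p_m)}+\|Av\|_{L^r(0,\infty;L^p_m)}\le C_r\|g\|_{L^r(0,\infty;L^p_m)}.$$

\subsection{Dirichlet boundary conditions}
Let
$$\W^d_{m,p}=\{u\in W^{2,p}_{loc}:\ u,\ D^2u,\ y^{-1}\nabla u,\ y^{-2}u\in L^p_m\}.$$
Cutting off in $y$, then in $x$, and mollifying shows that $C_c^\infty$ is dense in this space.

\begin{teo}\label{mainD}
Assume (A) or (B). Then $\LL^d_{m,p}$ generates a positive, bounded analytic semigroup in $L^p_m$ with maximal regularity. If moreover $\sigma>s_1+2$, then $D(\LL^d_{m,p})=\W^d_{m,p}$, $C_c^\infty$ is a core, and \eqref{dir} holds on the domain.
\end{teo}
{\sc Proof.} The first statement follows from Lemma \ref{real} and Proposition \ref{Rb}.

Let $\sigma>s_1+2$. Then $\sigma-2$ satisfies the same hypothesis as $\sigma$, so \eqref{K} holds both in $L^p_m$ and in $L^p_{m-2p}$. Let $u=R^n_\lambda f$ with $\lambda>0$ and $0\le f\in L^p_m$. For every $\mu>0$,
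$$u=R^n_\mu\big(f+(\mu-\lambda)u\big)\le R_\mu f+\mu R_\mu u .$$
On the $i$-th strip we use this with $\mu=\mu_{i+h}$. Applying \eqref{K} to the first term in $L^p_m$ and to the second in $L^p_{m-2p}$, we find
$$\|\chi_iy^{-2}u\|\le C\sum_k2^{-\eps|i+h-k|}\Big(4^h\|\chi_kf\|+2^{-\eps h}\|\chi_ky^{-2}u\|\Big).$$
Young's inequality in $\ell^p(\Z)$ gives $\|y^{-2}u\|\le C4^h\|f\|+C2^{-\eps h}\|y^{-2}u\|$. The last norm is finite because $u$ has compact support. Fixing $h$ large and letting $n\to\infty$, we get $\|y^{-2}R_\lambda f\|\le C\|f\|$, uniformly in $\lambda>0$.

Letting $\lambda\to0$ gives $\|y^{-2}u\|\le C\|\LL u\|$ on $D(\LL^d_{m,p})$. Now \eqref{loc} yields \eqref{dir} and $D(\LL^d_{m,p})\subset\W^d_{m,p}$. The opposite inclusion and the core property follow because $\LL^d_{m,p}$ is closed and $C_c^\infty$ is dense in $\W^d_{m,p}$.\qed

\subsection{Neumann boundary conditions}
Here $b=0$. Let
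$$\W^n_{m,p}=\{u\in W^{2,p}_{loc}:\ u,\ \nabla u,\ D^2u,\ y^{-1}D_yu\in L^p_m\}.$$
We need the constant coefficient result.

\begin{teo}[{\cite[Section 8]{MNS}}]\label{const}
Let $0<\sigma<c_0+1$. Then $\LL_0=\Delta+c_0y^{-1}D_y$, with domain $\W^n_{m,p}$, generates a bounded analytic semigroup in $L^p_m$. The functions $v\in C_c^\infty(\R^N\times[0,\infty))$ with $D_yv(x,0)=0$ form a core.
\end{teo}

By the closed graph theorem and dilation, $\LL_0$ satisfies \eqref{neu}. Moreover
$$\mathcal D=\{v\in C_c^\infty(\R^N\times[0,\infty)):\ D_yv=0\text{ near }y=0\}$$
is dense in $\W^n_{m,p}$. Indeed, let $v$ be in the above core and let $\zeta$ be a cut-off equal to $1$ near $0$. Then $\zeta(y/r)(v-v(x,0))\to0$ in $\W^n_{m,p}$ as $r\to0$, since $v-v(x,0)=O(y^2)$ and $m>-1$.

\begin{prop}\label{ellN}
Assume (C), and that either $c$ does not depend on $y$ or $\sigma\ge\kappa/p'$. Then \eqref{neu} holds on $\W^n_{m,p}$, and $\lambda-\LL:\W^n_{m,p}\to L^p_m$ is an isomorphism for $\Rp\lambda>0$.
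\end{prop}
{\sc Proof.} Let $\LL'=\Delta-cy^{-1}D_y$, $u\in\W^n_{m,p}$ and $f=(\lambda-\LL)u$. For $\varphi\in C_c^\infty$,
\begin{equation}\label{dual}
\int f\,D_y\varphi\,dxdy=-\int D_yu\,(\lambda-\LL')\varphi\,dxdy .
\end{equation}
Only the terms containing $\lambda-\Delta$ have been integrated by parts, so $c$ is not differentiated.

The coefficients $(0,-c)$ of $\LL'$ belong to $\mathcal C(-c_0-1,0)$. Put $m'=p'(1-m/p)$, so that $(m'+1)/p'=2-\sigma$. We have $1-c_0<2-\sigma<2$, and either $c$ does not depend on $y$ or $2-\sigma\le2-\kappa/p'$. Thus the whole of Theorem \ref{mainD} applies to $\LL'$ in $L^{p'}_{m'}$. Consequently $(\lambda-\LL')C_c^\infty$ is dense in that space, and
$$\Big|\int fD_y\varphi\Big|\le\|f\|\,\|y^{-1}D_y\varphi\|_{L^{p'}_{m'}}\le C\|f\|\,\|(\lambda-\LL')\varphi\|_{L^{p'}_{m'}} .$$
The functional $g\mapsto\int g\,D_yu$ on $L^{p'}_{m'}$ has norm $\|y^{-1}D_yu\|$. Hence \eqref{dual} gives $\|y^{-1}D_yu\|\le C\|f\|$, uniformly in $\lambda$.

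Now $(\lambda-\LL_0)u=f+(c-c_0)y^{-1}D_yu$. Letting $\lambda\to0$ and using \eqref{neu} for $\LL_0$, we obtain \eqref{neu} for $\LL$. For fixed $\lambda$, Theorem \ref{const} gives $\|u\|_{\W^n_{m,p}}\le C_\lambda\|f\|$. This bound holds uniformly for the drifts $c_0+t(c-c_0)$, $0\le t\le1$, and the method of continuity ends the proof.\qed

\begin{teo}\label{mainN}
Assume (C). Then $(\LL,\W^n_{m,p})$ has an extension $\LL^n_{m,p}$, acting as $\LL$ on a subspace of $W^{2,p}_{loc}$, which generates a positive, bounded analytic semigroup in $L^p_m$ with maximal regularity. If $c$ does not depend on $y$, or if $\sigma\ge\kappa/p'$, then $D(\LL^n_{m,p})=\W^n_{m,p}$ and \eqref{neu} holds on the domain.
\end{teo}
{\sc Proof.} For $\alpha>0$, let $\LL^\alpha$ have the drift $c^\alpha$ equal to $c$ for $y\ge\alpha$ and to $\max\{c,2\}$ for $y<\alpha$. It satisfies (C). So Proposition \ref{Rb} applies to its minimal resolvent $R^\alpha_\lambda$, uniformly in $\alpha$.

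We claim that $\mathcal D$ lies in the domain of the Dirichlet realization of $\LL^\alpha$. Let $v\in\mathcal D$ be real, and let $v_n$ solve $(1-\LL^\alpha)v_n=(1-\LL^\alpha)v$ in $\Omega_n$ with zero boundary values. For $K$ large, depending on $\alpha$,
$$(1-\LL^\alpha)(y^{-1}+K)\ge K+(c^\alpha-2)y^{-3}\ge0 .$$
Given $r>0$, we have $|v|\le r\|v\|_\infty y^{-1}$ on $\partial\Omega_n$ for large $n$. By the maximum principle, $|v-v_n|\le r\|v\|_\infty(y^{-1}+K)$ in $\Omega_n$. Thus $v_n\to v$ locally uniformly, which proves the claim. Since $\LL^\alpha v=\LL v$ for small $\alpha$, we obtain
\begin{equation}\label{onD}
R^\alpha_\lambda(\lambda-\LL)v=v\qquad\text{for }v\in\mathcal D\text{ and }\alpha\text{ small, depending on }v.
\end{equation}

Choose $p_0$ close to $1$ and $m_0$ such that $\kappa/p_0'\le(m_0+1)/p_0<c_0+1$. Let $S_\lambda$ be the inverse given by Proposition \ref{ellN} in $X=L^{p_0}_{m_0}$. The set $(\lambda-\LL)\mathcal D$ is dense in $X$, so \eqref{onD} implies that $R^\alpha_\lambda\to S_\lambda$ strongly in $X$ as $\alpha\to0$.

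The operators $R^\alpha_\lambda$ do not depend on the space. By Fatou's lemma, their square function estimates in $L^p_m$ pass to $S_\lambda$ for data in $X\cap L^p_m$. Hence the $S_\lambda$ extend to $L^p_m$. The extensions satisfy the resolvent identity, they are positive for $\lambda>0$, and $\{\lambda S_\lambda:\Rp\lambda>0\}$ is $\mathcal R$-bounded.

By \eqref{loc}, $R^\alpha_\lambda f$ is bounded in $W^{2,p}_{loc}$. So $S_\lambda f\in W^{2,p}_{loc}$ and $(\lambda-\LL)S_\lambda f=f$, first for $f\in X\cap L^p_m$ and then for all $f\in L^p_m$. Therefore $S_\lambda$ is the resolvent of a realization $\LL^n_{m,p}$ of $\LL$. Its domain contains $\mathcal D$ by \eqref{onD}, and hence $\W^n_{m,p}$. The theorem of Weis gives the first statement. The second follows from Proposition \ref{ellN}, since $\lambda-\LL$ already maps $\W^n_{m,p}$ onto $L^p_m$.\qed

\begin{os}{\rm
Let $(b,c)\in\mathcal C(s_1,s_2)$ with $s_1<s_2$, and suppose that $q(s_1)=0$ a.e. Then $y^{s_1}\LL y^{-s_1}$ has no potential and has drift $c-2s_1\ge1+s_2-s_1$. Theorem \ref{mainN} therefore gives a realization of $\LL$ with maximal regularity in the whole range $s_1<\sigma<s_2+2$. If the coefficients do not depend on $y$, or if $\sigma\ge s_1+\kappa/p'$, its domain is $y^{-s_1}\W^n_{m-s_1p,p}$ and
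$$\|\Delta_xu\|+\|L_yu\|\le C\|\LL u\|.$$
This extends the closedness estimate of \cite{MNS}.}
\end{os}

\section{Optimality of the ranges}
The conditions $\sigma>s_1$ and $\sigma>s_1+2$ in Theorem \ref{mainD} are needed already for constant coefficients with roots $s_1,s_2$. In that case the kernel in \cite[Section 4]{MNS} shows that $R_\mu f$ is locally comparable to $y^{-s_1}$ near $y=0$, for non-zero $0\le f\in C_c^\infty$. We now show that the new restrictions are necessary too. Outside our ranges even the weak estimate
\begin{equation}\label{weak}
\|\Delta_xu\|\le C\big(\|\LL u\|+\|u\|\big)
\end{equation}
can fail. As in Safonov's example \cite{Sa} for measurable leading coefficients, we start from a suitable solution, homogeneous in the main cases, and then choose the equation.

\begin{teo}\label{sharp}
Let $s_1<s_2$ and $c_0>-1$.
\begin{itemize}
\item[(i)] If $\sigma>s_2+2-\kappa/p$, there is $(b,c)\in\mathcal C(s_1,s_2)$ such that no extension of $(\LL,C_c^\infty)$ generates a positive $C_0$-semigroup in $L^p_m$.
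\item[(ii)] If $\sigma>\max\{s_1+2,\,s_2+2-\kappa/p\}$ or $\sigma<s_1+2$, there is $(b,c)\in\mathcal C(s_1,s_2)$ such that \eqref{weak} fails on $C_c^\infty$.
\item[(iii)] If $0<\sigma<\kappa/p'$, there is a bounded $c\ge c_0$ such that, with $b=0$, \eqref{weak} fails on $\W^n_{m,p}$.
\end{itemize}
\end{teo}

Write $x=(x',x'')$ with $x'\in\R^\kappa$, and put $Z=(x',y)$.

\begin{lem}\label{hom}
Let $a,\eps>0$. There are $(b,c)\in\mathcal C(-a,0)$ and a smooth function $u(Z)>0$, homogeneous of degree $-\eps$, such that $\LL u=0$ and $|D^ku|\le Cy^{a-k}|Z|^{-a-\eps}$ for $k=0,1,2$.
\end{lem}
{\sc Proof.} Take a smooth $\eta$ with $0\le\eta'\le\eps^2/8$, equal to $0$ on $(-\infty,0]$ and to $a+\eps$ on some half-line $[\tau_1,\infty)$. For $\delta>0$ put
$$\tau=\log\frac{|x'|}{\delta y},\qquad u=y^{-\eps}\exp\Big(-\int_0^\tau\eta\Big).$$
Then $u=y^{-\eps}$ for $\tau\le0$, and $u$ is a multiple of $y^a|x'|^{-a-\eps}$ for $\tau\ge\tau_1$. This gives the smoothness and the bounds. With $\rho=\theta u/u=\eta-\eps$, the equation $\LL u=0$ is equivalent to
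\begin{equation}\label{defb}
b=\delta^{-2}e^{-2\tau}\big(\eta^2-\eta'+(2-\kappa)\eta\big)+\rho^2-\eta'+(c-1)\rho .
\end{equation}
Let $c=1-a$ where $\eta\ge\eps/2$ and $c=1-a-\Lambda$ elsewhere, and define $b$ by \eqref{defb}. Both functions are bounded.

Where $\eta\ge\eps/2$, the first term of \eqref{defb} is at least $\delta^{-2}e^{-2\tau}\eps^2/8$. The remainder $\rho(\rho-a)-\eta'$ is bounded and vanishes for $\tau\ge\tau_1$. So $b\ge0$ there if $\delta$ is small. Where $\eta<\eps/2$ we have $-\Lambda\rho\ge\Lambda\eps/2$, so $b\ge0$ there too if $\Lambda$ is then taken large. Finally $q(0)=b\ge0$ and $q(-a)=b-a(c-1+a)\ge0$.\qed

{\sc Proof of Theorem \ref{sharp}.} Let $\xi=(1-|x''|^2)_+^3$, or $\xi=1$ if $N=\kappa$. Then $\Delta\xi\ge-C\xi$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\zeta_r=\zeta(|Z|/r)$. Note that $|y^{-1}D_y\zeta_r|\le Cr^{-2}$. If $g(Z)$ is homogeneous of degree $d$, then
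\begin{equation}\label{scal}
\|\xi g\one_{\{r\le|Z|\le2r\}}\|=C_g\,r^{d+\sigma+\kappa/p}.
\end{equation}
In (i) and (ii) we may assume, by Lemma \ref{sim}, that $s_2=0$ and $s_1=-a$.

(i) Apply Lemma \ref{hom} with $3\eps<\sigma+\kappa/p-2$, and let $U=(u-K)_+^3$ with $K>0$. Since $b\ge0$ and $Z\cdot\nabla u=-\eps u$,
$$\LL U\ge6(u-K)_+|\nabla u|^2\ge6\eps^2|Z|^{-2}U .$$
On the support of $U$ we have $|Z|\le CK^{-1/\eps}$. Thus, given $\lambda>0$, we have $(\lambda-\LL)(\xi U)\le0$ for $K$ large. The function $\varphi_r=(1-\zeta_r)\xi U$ belongs to $C_c^2(\R^{N+1}_+)$. Using $Z\cdot\nabla u=-\eps u$ again,
$$(\lambda-\LL)\varphi_r\le g_r:=Cr^{-2}\xi u^3\one_{\{r\le|Z|\le2r\}} .$$
Since $\sigma>0$, \eqref{scal} shows that $\|g_r\|\to0$ as $r\to0$.

Suppose that an extension $A$ generates a positive semigroup. Then $\varphi_r\in D(A)$, because $A$ is closed. For $\lambda$ large we get $0\le\varphi_r\le(\lambda-A)^{-1}g_r\to0$ in $L^p_m$. This is impossible, since $\varphi_r\to\xi U\ne0$ pointwise.

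(ii) In the first case apply Lemma \ref{hom} with $\eps=\sigma+\kappa/p-2$. Since $\sigma>2-a$, the function $u_r=(\zeta_1-\zeta_r)\xi u$ belongs to $\W^d_{m,p}$, where $C_c^\infty$ is dense. By \eqref{scal}, $\|u_r\|+\|\LL u_r\|$ stays bounded as $r\to0$. On the other hand, $\Delta_{x'}u$ is non-zero and homogeneous of degree $-\sigma-\kappa/p$. Each dyadic annulus between $2r$ and $1$ thus gives the same contribution, and $\|\Delta_xu_r\|\to\infty$.

If $\sigma<s_1+2$, let $\bar\LL$ have the constant coefficients $\bar b,\bar c$ whose roots are $s=\sigma-2$ and $s_2+1$. Then $\bar q(s_1)>0$ and $\bar q(s_2)>0$. With $0\ne\omega\in C_c^\infty(1,2)$ put
$$u=y^{-s}\Big(1+\delta\sum_{i\in\Z}\omega(2^{-i}y)\sin(2^{-i}x_1)\Big),\qquad c=\bar c,\qquad b=\bar b+\frac{y^2\bar\LL u}{u}.$$
Then $\LL u=0$ and $b=\bar b+O(\delta)$, so $(b,c)\in\mathcal C(s_1,s_2)$ for small $\delta>0$. Let $u_r=\phi(x)(\zeta(y)-\zeta(y/r))u$. The norm of $\chi_i\phi\,y^{-s-2}$ does not depend on $i$. As before, $\|u_r\|+\|\LL u_r\|$ stays bounded while $\|\Delta_xu_r\|\to\infty$.

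(iii) Let $\alpha=2-\sigma-\kappa/p$, so that $2-\kappa<\alpha<2$. For $0<\beta<1$ put
$$V(x',z)=R^\alpha-2z^2S^{\alpha-2},\qquad R^2=|x'|^2+z^2,\qquad S^2=\beta^2|x'|^2+z^2 .$$
This function is smooth away from the origin, even in $z$ and homogeneous of degree $\alpha$. Since $\beta R\le S\le R$ and $z^2\le S^2$,
$$z^{-1}D_zV=\alpha R^{\alpha-2}-2S^{\alpha-2}\big(2+(\alpha-2)z^2S^{-2}\big)\le-\alpha R^{\alpha-2}$$
and
$$\Delta_{x'}V\ge\alpha(\kappa+\alpha-2)R^{\alpha-2}-C\beta^2S^{\alpha-2}\ge\big(\alpha(\kappa+\alpha-2)-C\beta^\alpha\big)R^{\alpha-2}.$$
Fix $\beta$ so small that the last coefficient is positive. Then $v=V(x',\delta y)$ solves $\Delta v+cy^{-1}D_yv=0$ with
$$c=\frac{\delta^{-2}\Delta_{x'}V+D_{zz}V}{-z^{-1}D_zV}\bigg|_{z=\delta y}.$$
This $c$ is bounded, and $c\ge c_0$ if $\delta$ is small. The functions $v_r=(\zeta_1-\zeta_r)\xi v$ belong to $\W^n_{m,p}$. Since $\alpha-2=-\sigma-\kappa/p$, \eqref{scal} shows that $\|v_r\|+\|\LL v_r\|$ stays bounded while $\|\Delta_xv_r\|\to\infty$.\qed

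Thus, for $s_1<s_2$, the first conclusion of Theorem \ref{mainD} holds for every $(b,c)\in\mathcal C(s_1,s_2)$ exactly when $s_1<\sigma\le s_2+2-\kappa/p$. The second holds for every such pair exactly when $s_1+2<\sigma\le s_2+2-\kappa/p$. At $\sigma=s_1+2$, where \eqref{dir} fails, we do not decide whether \eqref{weak} holds.

\section{Appendix: two barriers}
In this section $(b,c)\in\mathcal C(-a,0)$ with $a>0$. This means that $b\ge0$ and $c-1\le b/a-a$.

\begin{lem}\label{bar1}
There are $\eps\in(0,1)$ and a function $\Phi$, satisfying the assumptions of Lemma \ref{super}, such that $1\le(\tau+y^2)^{\eps/2}\Phi\le C$.
\end{lem}
{\sc Proof.} Let $\Lambda=1+\|c\|_\infty$ and define
$$w(z)=\begin{cases}\displaystyle\int_z^0\exp\Big(2t-a(t-z)+\tfrac14(e^{2t}-e^{2z})\Big)dt,&z\le0,\\[2ex]
\displaystyle-\int_0^z\exp\Big(\Lambda(z-t)+\tfrac14(e^{2t}-e^{2z})\Big)dt,&z\ge0 .\end{cases}$$
With $w^\pm=\max\{\pm w,0\}$, this $C^1$ function solves
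$$w'+\tfrac12e^{2z}w-aw^++\Lambda w^-=-\min\{1,e^{2z}\}.$$
It is bounded and integrable, since $\int_{-\infty}^0w\le e^{1/4}/(2a)$ and $w\sim-2e^{-2z}$ at $+\infty$. Put
$$H(\tau,y)=M+\int_{-\infty}^zw,\qquad z=\log(y/\sqrt\tau),$$
with $M$ so large that $H\ge\max\{1,w/a\}$. Where $w\ge0$,
$$(c-1)w-bH\le-aw+b(w/a-H)\le-aw .$$
Where $w<0$, the left hand side is at most $\Lambda w^-$. Since $\theta H=w$ and $y^2D_\tau H=-\frac12e^{2z}w$, we get
$$(D_\tau-L_y)H\ge y^{-2}\min\{1,e^{2z}\}\ge\frac1{\tau+y^2}.$$
Let $E=(\tau+y^2)^{-\eps/2}$ and $\Phi=EH$. The functions $D_\tau E$, $D_{yy}E$, $y^{-1}D_yE$ and $D_yE\,D_yH$ are all bounded by $C\eps E/(\tau+y^2)$. Hence $(D_\tau-L_y)\Phi\ge(1-C\eps)E/(\tau+y^2)\ge0$ for small $\eps$.\qed

\begin{lem}\label{bar2}
Let $N=1$. There is $\eps\in(0,1)$ such that, for every $0<\mu\le1$, some smooth $\Psi>0$ satisfies $\|\Psi(\cdot,y)\|_1\le C\mu^{-(1-\eps)/2}$ for all $y>0$ and
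$$(\mu-\LL)\big[\Psi(x-x_0,y)\big]\ge\one_{[1/2,3]}(y)\phi(x-x_0)\qquad\text{for all }x_0\in\R .$$
\end{lem}
{\sc Proof.} We use only the pointwise inequalities satisfied by $b,c$, so we may take $x_0=0$. Let $\nu=a/2$, $\beta=\nu+\eps$ and
$$\Psi_0=y^\nu(x^2+y^2)^{-\beta/2},\qquad t=\frac{y^2}{x^2+y^2}.$$
Then $\rho=\theta\Psi_0/\Psi_0=\nu-\beta t$ and $\theta\rho=-2\beta t(1-t)$. Also $y^2D_{xx}\Psi_0/\Psi_0=-\beta t+\beta(\beta+2)t(1-t)$. By \eqref{ric},
$$y^2\LL\Psi_0/\Psi_0=-q(-\rho)-\beta t+\beta^2t(1-t).$$
If $\eps=0$, then $\rho\in[0,a]$ and $q(-\rho)\ge\rho(a-\rho)$. The right hand side is then at most $-\nu^2(1-t)-\nu t$. Since $b,c$ are bounded, there are $\eps\in(0,1)$ and $\delta>0$ such that $-y^2\LL\Psi_0\ge\delta\Psi_0$.

Let $E=(1+\eta\mu x^2)^{-1}$ with $\eta=(8+4\beta)^{-1}$. We have $|E''|\le8\eta\mu E$ and $2|E'D_x\Psi_0|\le4\beta\eta\mu E\Psi_0$. Hence
$$(\mu-\LL)(E\Psi_0)\ge\delta y^{-2}E\Psi_0 .$$
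The right hand side is bounded below on $[-2,2]\times[1/2,3]$, uniformly in $\mu\le1$. Moreover
$$\int_\R E\Psi_0\,dx\le\int_\R|x|^{-\eps}E\,dx=C\mu^{-(1-\eps)/2}.$$
A fixed multiple of $E\Psi_0$ is therefore the required function.\qed

\end{document}
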